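\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\OO{\mathbb O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\Q{\mathbf Q}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\e{\epsilon}

\begin{document}

\title[Dynamical cubes and joining extensions]{Dynamical cubes and a criterion for minimal $\Z^d$-systems having joining extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso and Sun characterized the minimal $\Z^2$-systems that are factors of product systems by the unique closing of their dynamical cubes. Cabezas, Donoso and Maass extended this to distal $\Z^d$-systems, with products replaced by joinings of systems on which one generator acts trivially. We give a necessary and sufficient condition on the cubes that holds for all minimal $\Z^d$-systems, and for joinings of any prescribed type. We also show that a single cube closes uniquely if and only if the system is a factor of an almost one-to-one extension of such a joining. For $d\geq 3$, we determine which implications of the theorem of Donoso and Sun remain true. In particular, unique closing does not pass to factors, which answers a question of Cabezas, Donoso and Maass. We also answer a question of Donoso and Sun by showing that their regionally proximal relation need not be transitive.
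\end{abstract}

\maketitle

\section{Introduction}

Cube structures entered ergodic theory through the work of Host and Kra \cite{HK} on multiple ergodic averages. Host, Kra and Maass \cite{HKM} carried them over to a minimal homeomorphism. They proved that the last vertex of every $d$-dimensional cube is determined by the others exactly when the system is an inverse limit of $(d-1)$-step nilsystems. The associated regionally proximal relations were shown to be equivalence relations in \cite{HKM} for distal systems, and by Shao and Ye \cite{SY} for all minimal systems.

For several commuting transformations, the model systems are different. In the proofs by Austin \cite{Au} and Host \cite{H} of Tao's convergence theorem \cite{T}, they are joinings of systems on each of which some transformation is the identity. Donoso and Sun \cite{DS} found the topological version for two transformations: a minimal $\Z^2$-system is a factor of a product system if and only if three vertices of a cube always determine the fourth, and if and only if a directional regionally proximal relation is trivial. Cabezas, Donoso and Maass \cite{CDM} proved the corresponding theorem for minimal \emph{distal} $\Z^d$-systems, along with a finer description of the joining. They asked how much of the theory holds without distality, and in particular whether unique closing passes to factors. These are the questions treated here.

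\subsection{Criteria for systems having a joining extension}

Fix $d\geq 2$ and write $[d]=\{1,\dots,d\}$. A \emph{$\Z^d$-system} is a compact metric space $(X,\rho)$ with commuting homeomorphisms $T_1,\dots,T_d$. For $n\in\Z^d$ put $T^n=T_1^{n_1}\cdots T_d^{n_d}$. For $\eta\subseteq[d]$, let $n_\eta$ be $n$ with the entries outside $\eta$ replaced by $0$. Define
\[
\Q_\sigma(X)=\overline{\{(T^{n_\eta}x)_{\eta\subseteq\sigma}\colon x\in X,\ n\in\Z^d\}}\qquad(\sigma\subseteq[d]).
\]
The \emph{space of cubes} is $\Q(X)=\Q_{[d]}(X)$. A cube $\x$ has a \emph{top vertex} $x_{[d]}$, and its \emph{$\sigma$-face} is $\x|\sigma=(x_\eta)_{\eta\subseteq\sigma}\in\Q_\sigma(X)$.

Throughout, $\cS$ is a non-empty family of non-empty subsets of $[d]$, none of which contains another. An \emph{$\cS$-joining} is a subsystem of a Cartesian product $\prod_{\sigma\in\cS}Y_\sigma$ of $\Z^d$-systems, where $T_i$ is the identity on $Y_\sigma$ for all $i\notin\sigma$. If $\cS$ consists of all singletons, the minimal $\cS$-joinings are the products of $d$ minimal $\Z$-systems. The joinings of \cite{CDM} correspond to the family $\cH$ of all subsets with $d-1$ elements. The two families coincide when $d=2$.

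Our main result recognizes the factors of $\cS$-joinings from the space of cubes alone.

\begin{thm}\label{main}
Let $X$ be a minimal $\Z^d$-system. The following are equivalent:
\begin{enumerate}
\item $X$ is a factor of an $\cS$-joining;
\item For every $\e>0$ there are finite families $\U_\sigma$ of open subsets of $\Q_\sigma(X)$, $\sigma\in\cS$, each with dense union, with this property: if $\x,\y\in\Q(X)$ and, for every $\sigma\in\cS$, the faces $\x|\sigma$ and $\y|\sigma$ lie in a common member of $\U_\sigma$, then $\rho(x_{[d]},y_{[d]})\leq\e$.
\end{enumerate}
\end{thm}

Call a cube $\x$ \emph{$\cS$-determined} if every cube $\y$ with $\y|\sigma=\x|\sigma$ for all $\sigma\in\cS$ has $y_{[d]}=x_{[d]}$. The criterion of \cite{DS,CDM} is that all cubes are $\cH$-determined. Requiring all cubes to be $\cS$-determined amounts to requiring in (2) that each $\U_\sigma$ be a cover (Lemma \ref{covers}). The next theorem says exactly when this stronger condition can be used.

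\begin{thm}\label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item In every minimal factor of an $\cS$-joining, all cubes are $\cS$-determined;
\item The members of $\cS$ are pairwise disjoint.
\end{enumerate}
\end{thm}

If we allow almost one-to-one extensions, unique closing becomes a criterion for every $\cS$, and one cube is enough.

\begin{thm}\label{almost}
Let $X$ be a minimal $\Z^d$-system. The following are equivalent:
\begin{enumerate}
\item $X$ is a factor of a minimal almost one-to-one extension of an $\cS$-joining;
\item Some cube is $\cS$-determined;
\item The $\cS$-determined cubes form a dense $G_\delta$ subset of $\Q(X)$;
\item The cube $(x,\dots,x)$ is $\cS$-determined for a dense $G_\delta$ set of $x\in X$.
\end{enumerate}
\end{thm}

When $T_1=\dots=T_d$ and $\cS=\cH$, this belongs to the known theory of almost automorphic systems \cite{V1} and their higher order analogues \cite{HSY}. See also the saturation theorems along cubes in \cite{CS,AD}.

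The other conditions in \cite{DS,CDM} concern the directional regionally proximal relations $\R_1(X),\dots,\R_d(X)$ and their intersection $\R(X)$, recalled in Definition \ref{relations}. For $d=2$ these are the relations $\R_S$, $\R_T$ and $\R_{S,T}$ of \cite{DS}. We also consider the smaller relation $\R_0(X)=\{(x,y)\colon(x,\dots,x,y)\in\Q(X)\}$, where $y$ is the top vertex. Consider the following properties:
\begin{itemize}
\item[(U)] two cubes with $2^d-1$ coordinates in common are equal;
\item[(R$_j$)] $\R_j(X)$ is the diagonal $\Delta_X$ (here $0\leq j\leq d$);
\item[(R)] $\R(X)=\Delta_X$;
\item[(J)] $X$ is a factor of an $\cH$-joining.
\end{itemize}

\begin{thm}\label{diagram}
For minimal $\Z^d$-systems:
\begin{enumerate}
\item $\mathrm{(U)}\Rightarrow\mathrm{(R}_j)\Rightarrow\mathrm{(R)}\Rightarrow\mathrm{(J)}$ for every $j\in[d]$, and $\mathrm{(R)}\Rightarrow\mathrm{(R}_0)$.
\item If $d=2$, all these properties are equivalent.
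\item If $d\geq3$, the only implications between two of them are those that follow from {\rm(1)}. Moreover, $\mathrm{(R}_1),\dots,\mathrm{(R}_d)$ together do not imply $\mathrm{(U)}$, and $\mathrm{(U)}$ can be lost under an almost one-to-one factor map.
\end{enumerate}
\end{thm}

Part (2) is the main theorem of \cite{DS} with the condition (R$_0$) added. Part (3) shows that the literal extension of that theorem to $d\geq3$ is false, and answers the question on factors in \cite{CDM}. We obtain two further results.
\begin{enumerate}
\item Maximal factors. It was left open in \cite[Section 5.1]{DS} whether $\R_S$, $\R_T$ and $\R_{S,T}$ are always equivalence relations. None of them is (Proposition \ref{ex1}). However, they generate the same closed invariant equivalence relation, and the quotient is the maximal factor with a product extension (Theorem \ref{maximal}). This was known for distal systems.
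\item Nilsystems. If each $T_i$ is minimal, then (J) holds if and only if $(X,T_1)$ is an inverse limit of $(d-1)$-step nilsystems (Theorem \ref{nil}).
\end{enumerate}

The main tool is Theorem \ref{lifting}. It lifts generic cubes through an arbitrary factor map of minimal systems, in such a way that the lift of the vertex $x_\sigma$ depends only on the face $\x|\sigma$. It takes the place of the gluing lemma on which the distal theory rests.

\subsection{Organization of the paper}
Section 2 fixes the notation. Section 3 contains the lifting theorem and the proofs of Theorems \ref{main}, \ref{almost} and \ref{diagram}(1). The examples of Section 4 prove Theorem \ref{diagram}(3). Section 5 treats product extensions and proves Theorems \ref{dichotomy} and \ref{diagram}(2). Section 6 deals with distality and nilsystems. The facts on Baire category that we need are in Appendix A.

\section{Notation}

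All systems are actions of finitely generated abelian groups on non-empty compact metric spaces. Every metric is denoted by $\rho$, and finite products carry the maximum metric. A system is \emph{minimal} if all its orbits are dense. A \emph{factor map} is a continuous equivariant surjection. Points $x,y$ are \emph{proximal} if $\inf_g\rho(gx,gy)=0$, and a system is \emph{distal} if distinct points are never proximal.

A set is \emph{residual} if it contains a dense $G_\delta$ set. A property holds for \emph{generic} points if it holds on a residual set. A factor map $\pi\colon Y\to X$ of minimal systems is \emph{almost one-to-one} if $\pi^{-1}(\pi(y))=\{y\}$ for generic $y$.

We write $\pi_\sigma\colon Y\to Y_\sigma$ for the coordinate maps of an $\cS$-joining, and we may assume that they are onto. A minimal factor of an $\cS$-joining is also a factor of a minimal $\cS$-joining, since we can pass to a minimal subsystem.

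\section{Cube structures and general properties}

\subsection{Cubes and their faces}
The cubes $(T^{n_\eta}x)_{\eta\subseteq[d]}$ are called \emph{elementary}. The constant cube at $x$ is denoted by $x^{[d]}$. The group $\G=\Z^d\times\Z^d$ acts on $\Q(X)$, and on each $\Q_\sigma(X)$, by
\[
((m,n)\x)_\eta=T^{m+n_\eta}x_\eta .
\]
Let $\F=\{0\}\times\Z^d$, which we identify with $\Z^d$. The $\sigma$-face of $(0,n)\x$ depends on $n$ only through $n_\sigma$, and the top vertex of $(0,n)\x$ is $T^nx_{[d]}$.

\begin{prop}\label{basic}
Let $X$ and $Y$ be $\Z^d$-systems.
\begin{enumerate}
\item If $\x$ is a cube and $j\in[d]$, then $(x_{\eta\triangle\{j\}})_\eta$ and $(x_{\eta\setminus\{j\}})_\eta$ are cubes.
\item A factor map $Y\to X$, applied coordinatewise, sends $\Q(Y)$ onto $\Q(X)$.
\item If $Y$ is an $\cS$-joining, then $\pi_\sigma(y_{[d]})=\pi_\sigma(y_\sigma)$ for all $\y\in\Q(Y)$ and $\sigma\in\cS$. In particular, all cubes of $Y$ are $\cS$-determined.
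\item If $X$ is minimal, then $(\Q(X),\G)$ is minimal.
\end{enumerate}
\end{prop}

\begin{proof}
The first three statements hold for elementary cubes and pass to the closure. The fourth is proved in \cite{DS} for $d=2$ and in \cite[Section 3.1]{CDM} for all $d$.
\end{proof}

By the reflection symmetry in (1), property (U) holds if and only if all cubes are $\cH$-determined. By (4), when $X$ is minimal the projections of $\Q(X)$ onto sets of coordinates are factor maps of minimal $\G$-systems, so Lemma \ref{baire} applies to them.

\begin{lem}\label{covers}
All cubes of $X$ are $\cS$-determined if and only if condition {\rm(2)} of Theorem \ref{main} holds with each $\U_\sigma$ a cover of $\Q_\sigma(X)$.
\end{lem}

\begin{proof}
If all cubes are $\cS$-determined, then $x_{[d]}$ is a function of $(\x|\sigma)_{\sigma\in\cS}$. This function has compact graph, so it is uniformly continuous, and finite covers by small balls have the required property. Conversely, equal faces lie in a common member of any cover.
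\end{proof}

\subsection{Colorings}
The existence of a joining extension can be tested along one orbit. A \emph{$\sigma$-coloring} is a map $c$ from $\Z^d$ to a finite set such that $c(n)=c(n_\sigma)$ for all $n$.

\begin{lem}\label{coloring}
Let $X$ be minimal and let $z\in X$. Then $X$ is a factor of an $\cS$-joining if and only if for every $\e>0$ there are $\sigma$-colorings $c_\sigma$, $\sigma\in\cS$, such that
\begin{equation}\label{col}
c_\sigma(n)=c_\sigma(m)\text{ for all }\sigma\in\cS\quad\Longrightarrow\quad\rho(T^nz,T^mz)\leq\e .
\end{equation}
\end{lem}

\begin{proof}
Let $\pi\colon Y\to X$ be a factor map from an $\cS$-joining. By uniform continuity, there are finite Borel partitions $\mathcal P_\sigma$ of $Y_\sigma$ such that for $y,y'\in Y$,
\begin{equation}\label{part}
\mathcal P_\sigma(\pi_\sigma y)=\mathcal P_\sigma(\pi_\sigma y')\text{ for all }\sigma\in\cS\quad\Longrightarrow\quad\rho(\pi y,\pi y')\leq\e .
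\end{equation}
Here $\mathcal P_\sigma(u)$ is the atom containing $u$. Choose $y\in\pi^{-1}(z)$ and put $c_\sigma(n)=\mathcal P_\sigma(\pi_\sigma T^ny)$.

Conversely, let $c^k_\sigma$ satisfy \eqref{col} with $\e=1/k$. Regard $c_\sigma=(c_\sigma^k)_{k\in\N}$ as a point of a countable product of full $\Z^d$-shifts, and let $Y_\sigma$ be its orbit closure. The shifts in the directions $i\notin\sigma$ are trivial on $Y_\sigma$. Let $W\subseteq X\times\prod_\sigma Y_\sigma$ be the orbit closure of $(z,(c_\sigma)_\sigma)$. It is an extension of $X$.

Suppose that $(x,u)$ and $(x',u)$ are limits of this orbit along sequences $(n^i)$ and $(m^i)$. For each $k$ and all large $i$ we have $c^k_\sigma(n^i)=c^k_\sigma(m^i)$ for all $\sigma$, so $\rho(x,x')\leq1/k$. Thus $x=x'$. Hence $W$ is isomorphic to its projection to $\prod_\sigma Y_\sigma$, which is an $\cS$-joining.
\end{proof}

\subsection{Lifting cubes face by face}
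The form of the next statement is suggested by the representation of exchangeable arrays \cite{Al}. In its proof, Baire category plays the part that relative independence plays for Host's cubic measures \cite{H}.

\begin{thm}\label{lifting}
Let $\pi\colon Y\to X$ be a factor map of minimal $\Z^d$-systems and let $\Omega\subseteq\Q(Y)$ be residual. There are Borel maps $s_\sigma\colon\Q_\sigma(X)\to Y$, $\sigma\subseteq[d]$, such that for generic $\x\in\Q(X)$,
\[
(s_\sigma(\x|\sigma))_{\sigma\subseteq[d]}\in\Omega\qquad\text{and}\qquad\pi(s_\sigma(\x|\sigma))=x_\sigma\ \text{ for all }\sigma\subseteq[d].
\]
\end{thm}

\begin{proof}
List the subsets of $[d]$ as $\sigma_1,\dots,\sigma_N$ in order of non-decreasing size. For $0\leq k\leq N$, let $\Q^k$ be the image of $\Q(Y)$ under the map that keeps the coordinates $\sigma_1,\dots,\sigma_k$ and applies $\pi$ to the others. Each $\Q^k$ is a minimal $\G$-system, $\Q^N=\Q(Y)$ and $\Q^0=\Q(X)$.

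Fix $k\geq1$ and write $\sigma=\sigma_k$. Let $p\colon\Q^k\to B$ and $p'\colon\Q^{k-1}\to B'$ be the projections onto the coordinates $\eta\subseteq\sigma$, where $B$ and $B'$ are their images. Let $\varphi\colon\Q^k\to\Q^{k-1}$ and $\psi\colon B\to B'$ be the maps that apply $\pi$ to the coordinate $\sigma$. All four are factor maps of minimal $\G$-systems, and $p'\varphi=\psi p$.

\medskip
\emph{Claim 1: For generic $w\in B$, the map $\varphi$ is a homeomorphism from $p^{-1}(w)$ onto $p'^{-1}(\psi w)$. Its inverse replaces the coordinate $\sigma$ by $w_\sigma$.}

For $n\in\Z^d$ and $w\in B$, let $e_n(w)$ be the point whose $\eta$-coordinate is
\[
T^{n_{\eta\setminus\sigma}}w_{\eta\cap\sigma}\qquad(\eta\subseteq[d]),
\]
followed by $\pi$ if this point is in $Y$ while the $\eta$-coordinate of $\Q^k$ is in $X$. Define $e_n'$ on $B'$ by the same rule, with $\Q^{k-1}$ in place of $\Q^k$. These definitions make sense because, by the ordering, the coordinate $\eta\cap\sigma$ is in $Y$ whenever the coordinate $\eta$ is.

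Suppose that $w$ comes from the elementary cube $(T^{m_\eta}y)_\eta$. Then $e_n(w)$ comes from the elementary cube with base point $y$ and parameter $m_\sigma+n_{[d]\setminus\sigma}$. By continuity, $e_n$ maps $B$ into $\Q^k$ and is a section of $p$. Likewise $e'_n$ is a continuous section of $p'$, and taking $n=m$ shows that $\bigcup_ne'_n(B')$ is dense in $\Q^{k-1}$. Also $\varphi e_n=e_n'\psi$.

By Lemmas \ref{sections} and \ref{baire}(1), for generic $w$ the points $e'_n(\psi w)$ are dense in $p'^{-1}(\psi w)$. They lie in the compact set $\varphi(p^{-1}(w))$, which is therefore the whole fiber. Finally, $\varphi$ changes only the coordinate $\sigma$, and this coordinate equals $w_\sigma$ throughout $p^{-1}(w)$. Claim 1 follows.

\medskip
\emph{Claim 2: Let $\Omega_k\subseteq\Q^k$ be residual and Borel. There are a Borel map $t_k\colon B'\to Y$ and a residual Borel set $\Omega_{k-1}\subseteq\Q^{k-1}$ with the following property. If $a\in\Omega_{k-1}$ and $L_k(a)$ is obtained from $a$ by replacing the coordinate $\sigma$ by $t_k(p'a)$, then $L_k(a)\in\Omega_k$ and $\varphi L_k(a)=a$.}

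Let $E$ be the set of $w\in B$ that satisfy Claim 1 and for which $\Omega_k\cap p^{-1}(w)$ is residual in $p^{-1}(w)$. By Lemma \ref{baire}(2), $E$ is residual. By Lemma \ref{baire}(3), there is a Borel map $s\colon B'\to B$ with $s(w')\in E$ and $\psi s(w')=w'$ for generic $w'$. Put $t_k(w')=s(w')_\sigma$ and
\[
\Omega_{k-1}=\{a\in\Q^{k-1}\colon L_k(a)\in\Omega_k,\ \varphi L_k(a)=a\}.
\]
This set is Borel. For generic $w'$, the restriction of $L_k$ to $p'^{-1}(w')$ is the inverse of the homeomorphism in Claim 1, with $w=s(w')$. Hence $\Omega_{k-1}\cap p'^{-1}(w')$ is residual in $p'^{-1}(w')$. By Lemma \ref{baire}(2), $\Omega_{k-1}$ is residual. This proves Claim 2.

\medskip
Choose a dense $G_\delta$ set $\Omega_N\subseteq\Omega$ and apply Claim 2 for $k=N,\dots,1$. Extend each $t_k$ by a constant to the product of copies of $Y$ and $X$ that contains its domain. Define recursively
\[
s_{\sigma_k}(\x|\sigma_k)=t_k\bigl((s_\eta(\x|\eta))_{\eta\subsetneq\sigma_k},\ x_{\sigma_k}\bigr).
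\]
These maps are Borel. For $\x\in\Omega_0$ we have $(s_\sigma(\x|\sigma))_\sigma=L_N\cdots L_1(\x)$. This point lies in $\Omega_N$ and projects to $\x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Let $\pi\colon Y\to X$ be a factor map from a minimal $\cS$-joining. Take the maps $s_\sigma$ of Theorem \ref{lifting} with $\Omega=\Q(Y)$, and partitions $\mathcal P_\sigma$ satisfying \eqref{part}. For $P\in\mathcal P_\sigma$, the Borel set $(\pi_\sigma s_\sigma)^{-1}(P)$ differs from some open set $U_P\subseteq\Q_\sigma(X)$ by a meager set. The family $\U_\sigma=\{U_P\colon P\in\mathcal P_\sigma\}$ is finite. Its union is residual, hence dense.

Call $\x$ \emph{good} if it satisfies the conclusion of Theorem \ref{lifting} and its faces avoid the meager sets just mentioned. By Lemma \ref{baire}(1), generic cubes are good. Choose an atom $P_\sigma\in\mathcal P_\sigma$ for each $\sigma\in\cS$, and consider the open set
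\[
V=\{\x\in\Q(X)\colon\x|\sigma\in U_{P_\sigma}\text{ for all }\sigma\in\cS\}.
\]
Let $\x\in V$ be good and let $\y\in\Q(Y)$ be its lift. Then $\pi(y_{[d]})=x_{[d]}$, and Proposition \ref{basic}(3) gives
\[
\pi_\sigma(y_{[d]})=\pi_\sigma(s_\sigma(\x|\sigma))\in P_\sigma\qquad(\sigma\in\cS).
\]
By \eqref{part}, the top vertices of any two good cubes in $V$ are within $\e$ of each other. Good cubes are dense in $V$, so the same holds for any two cubes in $V$.

$(2)\Rightarrow(1)$. Let $\U^k_\sigma$ be the families for $\e=1/k$. For generic $\x$, the face $\x|\sigma$ lies in $\bigcup\U_\sigma^k$ for all $k$ and all $\sigma\in\cS$. Since $\F$ is countable, there is a cube $\x$ whose entire $\F$-orbit has this property. Order each family, and let $c^k_\sigma(n)$ be the first member of $\U^k_\sigma$ that contains the $\sigma$-face of $(0,n)\x$. This is a $\sigma$-coloring, and \eqref{col} holds with $z=x_{[d]}$ and $\e=1/k$. Lemma \ref{coloring} finishes the proof.
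\end{proof}

\subsection{Almost one-to-one extensions}
For $\x\in\Q(X)$, let $\Lambda(\x)$ be the set of top vertices of the cubes that have the same $\sigma$-face as $\x$ for all $\sigma\in\cS$. By compactness, the sets
\[
O_k=\{\x\in\Q(X)\colon\operatorname{diam}\Lambda(\x)<1/k\}
\]
are open. Their intersection is the set of $\cS$-determined cubes.

\begin{proof}[Proof of Theorem \ref{almost}]
$(1)\Rightarrow(2)$. Let $\pi\colon Y\to X$ and $\theta\colon Y\to J$ be factor maps of minimal systems, where $J$ is an $\cS$-joining and $\theta$ is almost one-to-one. Apply Theorem \ref{lifting} to the residual set
\[
\Omega=\{\y\in\Q(Y)\colon\theta^{-1}(\theta y_{[d]})=\{y_{[d]}\}\},
\]
and let $\Omega_0\subseteq\Q(X)$ be a dense $G_\delta$ set on which its conclusion holds. Suppose that $\x,\x'\in\Omega_0$ have the same $\sigma$-faces for $\sigma\in\cS$. Their lifts satisfy $y_\sigma=y'_\sigma$ for $\sigma\in\cS$. Proposition \ref{basic}(3), applied in $J$, gives $\theta y_{[d]}=\theta y'_{[d]}$. Hence $y_{[d]}=y'_{[d]}$, and so $x_{[d]}=x'_{[d]}$.

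By Lemma \ref{baire}(2), $\Omega_0$ is dense in some fiber of the map $\x\mapsto(\x|\sigma)_{\sigma\in\cS}$. The top vertex is constant on this fiber, so the cubes in it are $\cS$-determined.

$(2)\Rightarrow(3)$. The set of $\cS$-determined cubes is $G_\delta$ and $\G$-invariant. By minimality, it is dense if it is non-empty.

$(3)\Rightarrow(4)$. The element $(-n,n)\in\G$ does not move the top vertex of any cube, so $\Lambda((-n,n)\x)=\Lambda(\x)$. Moreover,
\[
(T^{n_\eta}x)_\eta=(-n,n)(T^nx)^{[d]}.
\]
Thus the open set $\{x\colon x^{[d]}\in O_k\}$ contains the top vertex of every elementary cube in $O_k$. These cubes are dense in $\Q(X)$, so this open set is dense in $X$. Now intersect over $k$.

$(4)\Rightarrow(2)$ is clear.

$(3)\Rightarrow(1)$. The union of the $\F$-minimal subsets of $\Q(X)$ is non-empty. It is $\G$-invariant because $\G$ is abelian, and therefore it is dense. For each $k$, choose an $\F$-minimal set $W_k$ that meets $O_k$. The top vertex is a factor map from the $\Z^d$-system $(W_k,\F)$ onto $X$. Hence the sequences $(\x^k)_k\in\prod_kW_k$ whose terms have a common top vertex form a non-empty subsystem. Let $W$ be a minimal subset of it.

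Let $Y$ be the image of $W$ under
\[
(\x^k)_k\longmapsto\Bigl(x^1_{[d]},\ \bigl((\x^k|\sigma)_k\bigr)_{\sigma\in\cS}\Bigr)\in X\times\prod_{\sigma\in\cS}\Q_\sigma(X)^{\N},
\]
and let $J$ be the projection of $Y$ that forgets the first coordinate. Then $Y$ is a minimal extension of $X$, and $J$ is an $\cS$-joining for the action of $\F$. Since $W$ projects onto $W_k$, it contains a sequence with $\x^k\in O_k$. The corresponding fiber of $Y\to J$ is contained in $\Lambda(\x^k)\times\{u\}$ for some $u\in J$. So $Y\to J$ has fibers of arbitrarily small diameter. By Lemma \ref{baire}(4), it is almost one-to-one.
\end{proof}

\subsection{The regionally proximal relations}

\begin{defn}[\cite{DS,CDM}]\label{relations}
Let $j\in[d]$. The \emph{$j$-edges} of a cube $\x$ are the pairs $(x_{\eta\setminus\{j\}},x_\eta)$ with $j\in\eta$. The \emph{top} $j$-edge is the one with $\eta=[d]$. A pair belongs to $\R_j(X)$ if it is the top $j$-edge of a cube whose other $j$-edges all lie in $\Delta_X$. We put $\R(X)=\bigcap_{j\in[d]}\R_j(X)$.
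\end{defn}

By Proposition \ref{basic}(1), these relations are symmetric and do not depend on which $j$-edge is singled out. Factor maps send $\R_j$ into $\R_j$. Clearly $\R_0(X)\subseteq\R(X)$.

\begin{proof}[Proof of Theorem \ref{diagram}(1)]
Suppose that the cube $\x$ witnesses $(x,y)\in\R_j(X)$. The cube $(x_{\eta\setminus\{j\}})_\eta$ agrees with $\x$ away from the top, where it has $x$ in place of $y$. So (U) implies (R$_j$). The implications $\mathrm{(R}_j)\Rightarrow\mathrm{(R)}\Rightarrow\mathrm{(R}_0)$ are immediate.

Suppose that (J) fails, and fix $z\in X$. By Lemma \ref{coloring}, there is $\e>0$ for which no colorings satisfy \eqref{col} with $\cS=\cH$. Let $\delta>0$ and let $\mathcal P$ be a finite partition of $X$ into sets of diameter at most $\delta$. Define
\[
\kappa(n)=\bigl(\mathcal P(T^{n_\eta}z)\bigr)_{\eta\subseteq[d]},\qquad
c_j(n)=\{\kappa(n')\colon n'_i=n_i\text{ for all }i\neq j\}.
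\]
Each $c_j$ is a $([d]\setminus\{j\})$-coloring. Hence there are $n,m$ with $c_j(n)=c_j(m)$ for all $j$ and $\rho(T^nz,T^mz)>\e$.

For each $j$, choose $n^j$ that agrees with $n$ outside the $j$-th entry and has $\kappa(n^j)=\kappa(m)$. If $j\notin\eta$, then $\kappa(n)_\eta=\kappa(n^j)_\eta=\kappa(m)_\eta$. Thus $\kappa(n)_\eta=\kappa(m)_\eta$ for every $\eta\neq[d]$.

Now fix $j$. The pairs $(T^{n_\eta}z,T^{n^j_\eta}z)$ with $j\in\eta$ are the $j$-edges of an elementary cube based at $T_j^{n_j}z$. For $\eta\neq[d]$, the two points of such a pair lie in the same atom of $\mathcal P$. The top $j$-edge is within $\delta$ of $(T^nz,T^mz)$. Let $\delta\to0$ along a sequence for which this pair and all $d$ cubes converge. The limit pair lies in $\R(X)$, and its points are at distance at least $\e$. So (R) fails.
\end{proof}

\section{Examples}

Our examples are almost one-to-one extensions of a product of odometers, built by the usual semicocycle construction (see \cite{Do}).

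Let $\OO$ be the group of dyadic integers, $v$ its valuation, and $D=(\OO\setminus\Z)^d$. A \emph{pattern} is a locally constant map $F$ from $(\OO\setminus\{0\})^d$ to a finite set $A$. For $z\in D$ put
\[
\iota(z)=\bigl(z,(F(z+n))_{n\in\Z^d}\bigr),
\]
and let $X_F$ be the closure of $\iota(D)$ in $\OO^d\times A^{\Z^d}$. The action is $T^n(z,\omega)=(z+n,\omega(\cdot+n))$. We call $\omega(n)$ the \emph{symbol at $n$}. The only point of $X_F$ above $z\in D$ is $\iota(z)$. Every subsystem projects onto $\OO^d$ and so contains $\iota(D)$. Hence $X_F$ is minimal.

We use four observations.
\begin{enumerate}
\item[(a)] For $z,z'\in D$, let $z^\eta$ have entries $z'_i$ for $i\in\eta$ and $z_i$ for $i\notin\eta$. The points $\mathbf q(z,z')=(\iota(z^\eta))_\eta$ form a dense subset of $\Q(X_F)$. Indeed, those with $z'\in z+\Z^d$ are the elementary cubes based in $\iota(D)$, and $\iota$ is continuous on $D$.
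\item[(b)] If $F'$ is a function of $F$, then $X_F$ is an almost one-to-one extension of $X_{F'}$.
\item[(c)] Suppose that $\cS$ covers $[d]$ and $F$ is a tuple of patterns, each depending only on the variables in one member of $\cS$. Then $X_F$ is an $\cS$-joining. The component $Y_\sigma$ records $(z_i)_{i\in\sigma}$ and the symbols of the patterns assigned to $\sigma$.
\item[(d)] Let $E_\lambda$ be the indicator of the condition that all $v(z_i)$, $i\in\lambda$, are equal, and let $E=E_{[d]}$. For every real-valued pattern $g$, the pattern $gE$ is constant near each $w\in\OO^d\setminus\{0\}$. Indeed, if $w$ has both a zero and a non-zero entry, then $E$ vanishes near $w$.
\end{enumerate}
We write $\mathbf E=(E_{\{i,j\}})_{i<j}$ and $f_0(z)=(-1)^{v(z_1)}E(z)$. Note that $E$ is a function of $\mathbf E$. If $d\geq3$, then $X_{\mathbf E}$ is an $\cH$-joining, and so it satisfies (U).

\subsection{A factor that does not close uniquely}

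\begin{prop}\label{ex1}
Let $d\geq2$ and $X=X_{f_0}$. Then $\R_0(X)\neq\Delta_X$, and none of $\R(X),\R_1(X),\dots,\R_d(X)$ is transitive. If $d\geq3$, then $X$ has an almost one-to-one extension that is an $\cH$-joining.
\end{prop}

\begin{proof}
By (d), a point above $0\in\OO^d$ is determined by its symbol at $0$. So there are three such points, $x_0$, $x_1$ and $x_{-1}$, indexed by this symbol.

Take $z,z'\in D$ with $v(z_i)=k+i$ and $v(z'_i)=k$ for all $i$. Then $f_0(z')=(-1)^k$, while $f_0(z^\eta)=0$ for $\eta\neq[d]$. Letting $k\to\infty$ through even and through odd values, we obtain
\[
(x_0,x_1),\ (x_0,x_{-1})\in\R_0(X)\subseteq\R(X).
\]
On the other hand, $f_0$ cannot take the values $1$ and $-1$ at two points that have an entry in common. By (a), $(x_1,x_{-1})$ is not a $j$-edge of any cube, so it lies in no $\R_j(X)$ with $j\in[d]$. Since the relations are symmetric, they are not transitive.

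For $d\geq3$, apply (b) and (c) to $F=((-1)^{v(z_1)},\mathbf E)$.
\end{proof}

\subsection{Separating the regionally proximal relations}

\begin{prop}\label{ex2}
Let $d\geq3$ and $I\subseteq[d]$. There is a minimal system that satisfies {\rm(R)}, does not satisfy {\rm(U)}, and, for $j\in[d]$, satisfies $\mathrm{(R}_j)$ if and only if $j\notin I$.
\end{prop}

\begin{proof}
For $t\in\OO\setminus\{0\}$, define $b(t)\in\{1,-1\}$ by $2^{-v(t)}t\equiv b(t)\pmod4$. Put $f_i(z)=b(z_i)E(z)$ and
\[
F=(\mathbf E,f_0,(f_i)_{i\in I}).
\]

Let $(x,y)\in\R_j(X_F)$ with $j\in[d]$. Since $X_{\mathbf E}$ satisfies (U), the points $x$ and $y$ have the same image there. Fix $n$. By (a), the symbols of $x$ and $y$ at $n$ are $F(w)$ and $F(w')$ for some $w,w'\in D$ that agree outside the $j$-th entry. We know that $E(w)=E(w')$. If this value is $0$, then $F(w)=F(w')$. If it is $1$, then $v(w_j)=v(w'_j)$, so $f_0$ and all $f_i$ with $i\neq j$ agree at $w$ and $w'$. Thus $x$ and $y$ can differ only in their $f_j$-symbols. This proves (R$_j$) for $j\notin I$. Using two different values of $j$, it also proves (R).

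Now fix $z,u\in D$ with $u_i\equiv1\pmod 4$ for all $i$, and let $z'=2^ku\in D$. For fixed $\eta$, $n$ and $i$, the number $v(z^\eta_i+n_i)$ either equals $k$ for all $k$ or is constant for large $k$. So $\mathbf E(z^\eta+n)$ is constant for large $k$. By (d), so is $F(z^\eta+n)$, unless $\eta=[d]$ and $n=0$. In that case $f_0=(-1)^k$ and $f_i=1$ for $i\in I$. Therefore the limits of $\mathbf q(z,z')$ along even and along odd $k$ differ exactly at the top vertex, and (U) fails.

Finally, let $j\in I$, and in the preceding paragraph replace $z_j$ by $-2^ku_j$. For $j\in\eta$, the points $z^{\eta\setminus\{j\}}+n$ and $z^\eta+n$ now have the same limit, and for large $k$ their corresponding entries have the same valuations. The limit is non-zero unless $\eta=[d]$ and $n=0$. By (d), apart from this case, $F$ agrees at the two points for large $k$. In the exceptional case, $f_j$ takes the values $-1$ and $1$. So any limit point of $\mathbf q(z,z')$ witnesses $\R_j(X_F)\neq\Delta_{X_F}$.
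\end{proof}

\subsection{A system with trivial $\R_0$ and no joining extension}
The last example uses a counting argument of a kind familiar from communication complexity.

\begin{prop}\label{ex3}
For $d\geq3$, there is a minimal system that satisfies $\mathrm{(R}_0)$ but not {\rm(J)}.
\end{prop}

\begin{proof}
Fix $k\geq1$. Let $q$ be a large prime and $N=N_k=q^2$. Let $\Gamma_k\subseteq[N]^2$ be the incidence relation between the points and the non-vertical lines of $\mathbb F_q^2$. It has $qN$ elements and contains no product of two sets of size two. The set $H_k=\Gamma_k\times[N]^{d-2}$ has $qN^{d-1}$ elements.

Call a map $[N]^d\to\{0,1,-1\}$ \emph{$k$-simple} if it has the form $\Phi(c_1,\dots,c_d)$, where $c_j\colon[N]^d\to[k]$ does not depend on the $j$-th variable. There are at most $3^{k^d}k^{dN^{d-1}}$ such maps, which is less than $2^{qN^{d-1}}$ when $q$ is large. Fix such a $q$, and a map $h_k\colon[N]^d\to\{0,1,-1\}$ that has support exactly $H_k$ and is not $k$-simple.

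Choose locally constant surjections $\ell_k\colon\{t\in\OO\colon v(t)=k\}\to[N_k]$. Define two patterns:
\begin{itemize}
\item $\gamma(z)=1$ if $v(z_1)=v(z_2)=k\geq1$ and $(\ell_kz_1,\ell_kz_2)\in\Gamma_k$, and $\gamma(z)=0$ otherwise;
\item $h(z)=h_k(\ell_kz_1,\dots,\ell_kz_d)$ if all $v(z_i)$ equal $k\geq1$, and $h(z)=0$ otherwise.
\end{itemize}
Then $|h|=\gamma E$. Let $F=(\mathbf E,\gamma,h)$.

Let $(x,y)\in\R_0(X_F)$. The factor $X_{(\mathbf E,\gamma)}$ is an $\cH$-joining, so $x$ and $y$ have the same image there. Fix $n$. By (a), there are $z,z'\in D$ such that $F(z')$ is the symbol of $y$ at $n$, and $F(z^\eta)$ is the symbol of $x$ at $n$ for every $\eta\neq[d]$. Hence $\gamma E$ has the same value at all the points $z^\eta$. If this value is $0$, then $h$ vanishes at all of them. If it is $1$, then all entries of $z$ and $z'$ have the same valuation $k$, and
\[
\{\ell_kz_1,\ell_kz'_1\}\times\{\ell_kz_2,\ell_kz'_2\}\subseteq\Gamma_k .
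\]
So $\ell_kz_j=\ell_kz_j'$ for some $j\in\{1,2\}$, and $h(z')=h(z^{[d]\setminus\{j\}})$. In both cases $x$ and $y$ have the same symbol at $n$. Thus $x=y$, and (R$_0$) holds.

Suppose that (J) holds, and fix $z\in D$. Apply Lemma \ref{coloring} at $\iota(z)$, with $\e$ so small that points within $\e$ of each other have the same symbol at $0$. Then $n\mapsto h(z+n)$ is a function of $d$ colorings, the $j$-th of which does not depend on $n_j$. Let $k$ bound their numbers of colors. For $i\in[d]$ and $a\in[N_k]$, choose $n_i(a)\in\Z$ such that $z_i+n_i(a)$ has valuation $k$ and $\ell_k(z_i+n_i(a))=a$. Restricting the colorings to the points $(n_1(a_1),\dots,n_d(a_d))$ shows that $h_k$ is $k$-simple, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}(3)]
By Propositions \ref{ex1} and \ref{ex3}, neither of (J) and (R$_0$) implies the other. So neither implies any of the remaining properties. Proposition \ref{ex2} with $I=\{j\}$ shows that (R$_j$) follows neither from (R) nor from (R$_i$) with $i\neq j$. With $I=\emptyset$, it shows that (R$_1$), \dots, (R$_d$) together do not imply (U). The system of Proposition \ref{ex1} fails (U), but has an almost one-to-one extension that satisfies (U).
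\end{proof}

\section{The case of product extensions}

\subsection{Disjoint families}
The implication $(2)\Rightarrow(1)$ below is the argument of \cite{DS} for two factors, written for any number of factors.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
$(2)\Rightarrow(1)$. Let $\pi\colon Y\to X$ be a factor map from a minimal $\cS$-joining. The components $Y_\sigma$ are minimal and are moved by disjoint sets of generators, so $Y=\prod_\sigma Y_\sigma$. For $a,b\in Y$, let $a[\sigma,b]$ be $a$ with its $\sigma$-component replaced by that of $b$.

Let $\x,\x'\in\Q(X)$ have the same $\sigma$-faces for $\sigma\in\cS$. Lift them to $\y,\y'\in\Q(Y)$, and put $a=y_\emptyset$, $b=y_{[d]}$, $a'=y'_\emptyset$ and $b'=y'_{[d]}$. Then $\pi a=\pi a'$, and for $\sigma\in\cS$ we have $y_\sigma=a[\sigma,b]$ and $y'_\sigma=a'[\sigma,b']$.

Choose $n^i$ such that $T^{n^i}a\to b$ and $T^{n^i}a'$ converges, say to $b''$. Then $\pi b=\pi b''$. Applying $T^{n^i_\sigma}$ to $a$ and $a'$, we also get
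\[
\pi(a'[\sigma,b''])=\pi(a[\sigma,b])=x_\sigma=x'_\sigma=\pi(a'[\sigma,b']).
\]
The generators outside $\sigma$ act minimally on the product of the other components. Hence $\pi(w[\sigma,b''])=\pi(w[\sigma,b'])$ for all $w\in Y$. Changing one component at a time gives $\pi b''=\pi b'$. Therefore $x_{[d]}=x'_{[d]}$.

$(1)\Rightarrow(2)$. Suppose that two distinct sets $\sigma,\tau\in\cS$ intersect. After relabeling, $\sigma\cup\tau=[e]$ and $1\in\sigma$. Let $X$ be the $\Z^e$-system of Proposition \ref{ex1}, and let $T_i$ be the identity for $i>e$. Since $f_0=(-1)^{v(z_1)}E_\sigma\cdot E_\tau$, observations (b) and (c) show that $X$ is a factor of a $\{\sigma,\tau\}$-joining. Adding one-point components makes this an $\cS$-joining.

By Proposition \ref{ex1}, there are $x\neq y$ and a cube whose $\eta$-coordinate is $y$ if $\eta\supseteq[e]$ and $x$ otherwise. No member of $\cS$ contains $[e]$. So this cube shows that $x^{[d]}$ is not $\cS$-determined.
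\end{proof}

\subsection{The maximal factor with a product extension}

\begin{thm}\label{maximal}
Let $X$ be a minimal $\Z^2$-system. The relations $\R_0(X)$, $\R(X)$, $\R_1(X)$ and $\R_2(X)$ generate the same closed invariant equivalence relation. The quotient by it is a factor of a product system, and every factor of $X$ with this property factors through it.
\end{thm}

\begin{proof}
Let $\pi\colon X\to X'$ be a factor map. If $X'$ is a factor of a product system, then it satisfies (U) by Theorem \ref{dichotomy}. So $\pi$ identifies all pairs in $\R_1(X)\cup\R_2(X)$. Since $\R_0(X)$ is the smallest of the four relations, it remains to prove that if $\pi$ identifies all pairs in $\R_0(X)$, then $X'$ is a factor of a product system.

Fix $z\in X$ and put $f(n,m)=T_1^nT_2^mz$. Let $p$ be an ultrafilter on $\Z^2$, with projections $p_1$ and $p_2$, and let
\[
x=\lim_{(n,m)\to p}f(n,m),\qquad y=\lim_{m\to p_2}\ \lim_{n\to p_1}f(n,m).
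\]
Then
\[
\lim_{m'\to p_2}\ \lim_{(n,m)\to p}\ \lim_{n'\to p_1}\bigl(f(n',m'),f(n,m'),f(n',m),f(n,m)\bigr)=(y,y,y,x).
\]
This is a limit of cubes, so $(y,x)\in\R_0(X)$. Thus $\pi x=\pi y$, and $\pi x$ depends only on $(p_1,p_2)$.

The map $p\mapsto(p_1,p_2)$ from $\beta(\Z^2)$ to $\beta\Z\times\beta\Z$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. It follows that $\pi f$ extends continuously to $\beta\Z\times\beta\Z$. Given $\e>0$, compactness provides finite clopen partitions of the two copies of $\beta\Z$ such that the extension varies by at most $\e$ on each product of atoms. Their restrictions to $\Z$ give colorings that satisfy \eqref{col} at $\pi z$. We conclude by Lemma \ref{coloring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}(2)]
Theorem \ref{maximal} gives $\mathrm{(R}_0)\Rightarrow\mathrm{(J)}$, and Theorem \ref{dichotomy} gives $\mathrm{(J)}\Rightarrow\mathrm{(U)}$. The other implications are in part (1).
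\end{proof}

\section{Properties of systems with joining extensions}

\subsection{Proximality}
In a system with a joining extension, unique closing can fail only through proximal pairs.

\begin{prop}\label{distal}
Let $X$ satisfy the conditions of Theorem \ref{almost}. If two cubes have the same $\sigma$-faces for all $\sigma\in\cS$, then their top vertices are proximal. Consequently, a minimal distal system is a factor of an $\cS$-joining if and only if all its cubes are $\cS$-determined.
\end{prop}

\begin{proof}
Let $\x$ and $\y$ be the two cubes. By minimality, there are $g_i\in\G$ such that $g_i\x$ converges to an $\cS$-determined cube and $g_i\y$ converges as well. The two limits have the same $\sigma$-faces for $\sigma\in\cS$, hence the same top vertex. So $x_{[d]}$ and $y_{[d]}$ are proximal. This also gives the ``only if'' part of the last statement. The ``if'' part follows from Lemma \ref{covers} and Theorem \ref{main}.
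\end{proof}

Property (R$_0$) says that all constant cubes are $\cH$-determined. So for minimal distal systems all the properties in Theorem \ref{diagram} are equivalent, in agreement with \cite{CDM}.

\subsection{Nilsystems}
It is shown in \cite{DS} that a minimal system $(X,T)$ is equicontinuous if and only if $(X,T,T)$ has a product extension. To extend this to all $d$, we use two known theorems.
\begin{itemize}
\item If $(X,T)$ is minimal, then the $\Z^d$-system $(X,T,\dots,T)$ satisfies (U) if and only if $(X,T)$ is an inverse limit of $(d-1)$-step minimal nilsystems \cite[Theorem 1.2]{HKM}.
\item Let $R_1,\dots,R_d$ be commuting homeomorphisms of a compact metric space $K$. Suppose that $A\subseteq\Z$ contains an IP set, that is, all finite sums of some infinite sequence of integers. Then for every $\delta>0$ there are $w\in K$ and $m\in A$ with $\rho(R_i^mw,w)<\delta$ for all $i$ \cite{FW}.
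\end{itemize}

\begin{thm}\label{nil}
Let $X$ be a $\Z^d$-system on which each $T_i$ is minimal. Then $X$ is a factor of an $\cH$-joining if and only if $(X,T_1)$ is an inverse limit of $(d-1)$-step minimal nilsystems.
\end{thm}

The first step of the proof is a directional version of a result of Shao and Xu \cite{SX}. The second is a dynamical form of the Ramsey argument of Chandra, Furst and Lipton \cite{CFL}.

\begin{proof}
We first show that $(X,T_1,\dots,T_d)$ and $(X,T_1,\dots,T_1)$ have the same cubes. Let $\Q'$ be either of the two spaces of cubes. For $g=T^n$ and $j\in[d]$, let $g^{(j)}$ apply $g$ to the coordinates $\eta\ni j$. This map commutes with the minimal action on $\Q'$, so $g^{(j)}\Q'$ is also a minimal set for that action. Since the $j$-th generator is minimal, $g^{(j)}x^{[d]}\in\Q'$. The two minimal sets therefore meet, and so they are equal. Thus $\Q'$ contains the constant cubes and is invariant under all $g^{(j)}$. Hence it contains the other space of cubes.

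Condition (2) of Theorem \ref{main} involves only the space of cubes. So we may assume that $T_1=\dots=T_d=T$ on $X$, and by \cite{HKM} we must show that (J) is equivalent to (U). By Theorem \ref{diagram}(1) and Proposition \ref{distal}, it suffices to show that (J) forces $X$ to be distal.

Let $\pi\colon Y\to X$ be a factor map from an $\cH$-joining, let $x,x'$ be proximal, and let $\e>0$. Choose $\delta>0$ such that $\rho(y,y')<\delta$ implies $\rho(\pi y,\pi y')<\e$. The set $A=\{m\in\Z\colon\rho(T^mx,T^mx')<\e\}$ contains arbitrarily long intervals, and therefore an IP set.

The maps $R_i=T_1T_i^{-1}$ of $Y$ preserve each fiber of $\pi$, so they act diagonally on $K=\pi^{-1}(x)\times\pi^{-1}(x')$. By \cite{FW}, there are $(y,y')\in K$ and $m\in A$ such that every $R_i^m$ moves $y$ and $y'$ by less than $\delta$. On the component $Y_{[d]\setminus\{i\}}$ we have $R_i=T_1$. Hence $T_1^m$ moves $y$ and $y'$ by less than $\delta$. It follows that
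\[
\rho(x,x')\leq\rho(x,T^mx)+\rho(T^mx,T^mx')+\rho(T^mx',x')<3\e .
\]
Since $\e$ is arbitrary, $x=x'$.
\end{proof}

\appendix
\section{General facts about Baire category}

The results of this appendix are essentially known. Lemma \ref{baire}(2) is a relative Kuratowski--Ulam theorem that goes back to Veech \cite{V2}. Lemma \ref{sections} is the mechanism behind Glasner's description of generic orbit closures \cite{G}, which is also used in \cite{DS}.

\begin{lem}\label{baire}
Let $p\colon A\to B$ be a factor map of minimal systems.
\begin{enumerate}
\item The image of a non-empty open set has non-empty interior. The preimage of a residual set is residual.
\item A Borel set $E\subseteq A$ is residual if and only if $E\cap p^{-1}(b)$ is residual in $p^{-1}(b)$ for generic $b$.
\item If $E\subseteq A$ is residual, there is a Borel map $s\colon B\to A$ such that $s(b)\in E$ and $ps(b)=b$ for generic $b$.
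\item If $p$ has fibers of arbitrarily small diameter, then $p$ is almost one-to-one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a closed ball $K$ of positive radius inside the open set. Finitely many translates of $K$ cover $A$, so finitely many translates of the closed set $p(K)$ cover $B$. Hence $p(K)$ has interior. It follows that preimages of dense open sets are dense.

(2) Let $(U_k)$ be a countable base of $A$, and let $O$ be dense and open. Let $V_k$ be the interior of $p(U_k\cap O)$. If an open set $W$ meets $p(U_k)$, then $U_k\cap O\cap p^{-1}(W)$ is non-empty, so $W$ meets $V_k$ by (1). Thus $p(U_k)\subseteq\overline{V_k}$. For $b$ outside the meager set $\bigcup_k(\overline{V_k}\setminus V_k)$, it follows that $O\cap p^{-1}(b)$ is dense in $p^{-1}(b)$. Countable intersections give the ``only if'' part.

If the Borel set $E$ is not residual, then $E\cap U$ is meager for some non-empty open set $U$. Apply the part just proved to the complement of $E\cap U$. For generic $b$ in the interior of $p(U)$, the set $E$ is then meager in the non-empty open subset $U\cap p^{-1}(b)$ of the fiber. This proves the ``if'' part.

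(3) We may assume that $E$ is a dense $G_\delta$ set. By (2), $p(E)$ is residual. The Jankov--von Neumann theorem \cite[Theorem 18.1]{K} gives a section $p(E)\to E$ of $p$ that is measurable for the $\sigma$-algebra generated by the analytic sets. Analytic sets have the Baire property \cite[Theorem 21.6]{K}. Hence the restriction of this section to some dense $G_\delta$ subset of $B$ is continuous \cite[Theorem 8.38]{K}. Extend this restriction by a constant.

(4) Let $\e>0$ and let $V\subseteq B$ be non-empty and open. Choose a non-empty open set $U\subseteq p^{-1}(V)$ of diameter less than $\e$. The translates of $U$ cover $A$, and some fiber has diameter less than a Lebesgue number of this cover. Translating it, we find a fiber inside $U$. So the open set $\{b\colon\operatorname{diam}p^{-1}(b)<\e\}$ is dense. Intersect over $\e=1/k$ and use (1).
\end{proof}

\begin{lem}\label{sections}
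Let $p\colon A\to B$ be a continuous map of compact metric spaces. Let $(e_n)$ be a countable family of continuous sections of $p$ such that $\bigcup_ne_n(B)$ is dense in $A$. Then for generic $b$, the points $e_n(b)$ are dense in $p^{-1}(b)$.
\end{lem}

\begin{proof}
Let $(U_k)$ be a countable base of $A$, and let $V_k$ be the open set $\bigcup_ne_n^{-1}(U_k)$. Every $a\in U_k$ is a limit of points $e_{n_i}(b_i)\in U_k$. Then $b_i\in V_k$ and $b_i\to p(a)$, so $p(U_k)\subseteq\overline{V_k}$. If $b$ is outside the meager set $\bigcup_k(\overline{V_k}\setminus V_k)$, then every $U_k$ that meets $p^{-1}(b)$ contains some $e_n(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Representations for partially exchangeable arrays of random variables}, J. Multivariate Anal. 11 (1981).

\bibitem{AD} A. \'Alvarez and S. Donoso, \emph{Cube structures of the universal minimal system, nilsystems and applications}, arXiv:2502.17667.

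\bibitem{Au} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem{CDM} C. Cabezas, S. Donoso and A. Maass, \emph{Directional dynamical cubes for minimal $\Z^d$-systems}, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1809.09509.

\bibitem{CS} F. Cai and S. Shao, \emph{Topological characteristic factors along cubes of minimal systems}, arXiv:1809.06737.

\bibitem{CFL} A. Chandra, M. Furst and R. Lipton, \emph{Multi-party protocols}, Proc. 15th ACM Symposium on Theory of Computing, 1983.

\bibitem{DS} S. Donoso and W. Sun, \emph{Dynamical cubes and a criteria for systems having product extensions}, J. Mod. Dyn. 9 (2015); arXiv:1406.1220. Section numbers refer to the arXiv version.

\bibitem{Do} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. 385 (2005).

\bibitem{FW} H. Furstenberg and B. Weiss, \emph{Topological dynamics and combinatorial number theory}, J. Analyse Math. 34 (1978).

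\bibitem{G} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. 64 (1994).

\bibitem{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010).

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. 241 (2016).

\bibitem{K} A. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{SX} S. Shao and H. Xu, \emph{Structure theorems of commuting transformations and minimal $\mathbb R$-flows}, arXiv:2505.14205.

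\bibitem{SY} S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. 231 (2012).

\bibitem{T} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008).

\bibitem{V1} W. Veech, \emph{Almost automorphic functions on groups}, Amer. J. Math. 87 (1965).

\bibitem{V2} W. Veech, \emph{Point-distal flows}, Amer. J. Math. 92 (1970).

\end{thebibliography}

\end{document}
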